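# The discrepancy of complex and quaternionic Farey fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that the Farey fractions of height at most $s$ in an imaginary quadratic field, or in a definite rational quaternion algebra, equidistribute with an unspecified power saving on smooth test functions. We determine the exact order of their discrepancy, unconditionally and for every ideal class. In the complex case, it is $1/s$ for discs and boxes, but $(\ln s)/s$ for convex sets. In the quaternionic case, it is $1/s$ for balls, boxes and convex sets alike.

## 1. Introduction

This paper finds the exact speed of equidistribution in the generalised Mertens formulas of [PP1].

Let $A$ be either an imaginary quadratic number field $K$, with discriminant $D_K$, or a definite quaternion algebra over $\mathbb Q$, with reduced discriminant $D_A$. Then $F=A\otimes\mathbb R$ is $\mathbb C$ or $\mathbb H$, of real dimension $d=2$ or $d=4$, with norm $N(x)=|x|^2$. Let $\mathcal O$ be a maximal order of $A$ and $c_0=\operatorname{Vol}(F/\mathcal O)$. An *ideal* is a nonzero fractional left ideal of $\mathcal O$, and $N$ also denotes the (reduced) norm of ideals. Fix an ideal $\mathfrak m$. With $\Delta_x$ the Dirac mass at $x$, put
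$$
\mu_s=\sum_{\substack{(u,v)\in\mathfrak m\times\mathfrak m,\ \ \mathcal Ou+\mathcal Ov=\mathfrak m\\ 0<N(v)\le sN(\mathfrak m)}}\Delta_{uv^{-1}} .
$$
Theorems 1 and 2 of [PP1] say that $s^{-d}\mu_s$ converges to $c_A\operatorname{Leb}$, where
$$
c_A=\frac{2\pi}{|D_K|\,\zeta_K(2)}\quad(d=2),\qquad c_A=\frac{360\,D_A}{\pi^2\zeta(3)\prod_{p\mid D_A}(p^3-1)}\quad(d=4).
$$
The error term obtained there for $\mu_s$ is $O(s^{d-\kappa})$ on smooth test functions, for some $\kappa>0$.

For an $\mathcal O$-periodic measure $\nu$, let $\overline\nu=\nu(F/\mathcal O)/c_0$ be its mean density. We study the remainder
$$
R_s(\Omega)=\mu_s(\Omega)-\overline{\mu_s}\,\operatorname{Leb}(\Omega).
$$
Let $\mathscr C$ be the family of compact convex subsets of $F$ with nonempty interior and diameter at most $3$. Let $\mathscr B$ and $\mathscr P$ be the subfamilies of balls and of boxes parallel to the axes. For any of these families $\mathscr F$, put $R_s(\mathscr F)=\sup_{\Omega\in\mathscr F}|R_s(\Omega)|$. The usual discrepancy is obtained on dividing by $\mu_s(F/\mathcal O)\asymp s^d$. Implied constants may depend on $\mathcal O$ and $\mathfrak m$, but never on $\Omega$.

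**Theorem 1.** *Let $A$ be an imaginary quadratic number field. As $s\to+\infty$, the following hold.*

1. *$R_s(\mathscr B)\asymp R_s(\mathscr P)\asymp s$. More generally, $R_s(\Omega)=O(ps)$ if the boundary of $\Omega\in\mathscr C$ consists of $p$ segments and circular arcs.*
2. *$R_s(\mathscr C)\asymp s\ln s$. For every $\ell\ge2$, there are smooth convex domains $\Omega_s$, converging to the unit disc in the $C^\ell$ topology, with $R_s(\Omega_s)\gg_\ell s\ln s$.*

**Theorem 2.** *Let $A$ be a definite quaternion algebra over $\mathbb Q$. As $s\to+\infty$,*
$$R_s(\mathscr B)\asymp R_s(\mathscr P)\asymp R_s(\mathscr C)\asymp s^3 .$$

By Theorem 1, complex Farey fractions equidistribute in all discs of radius $r\le1$ with relative error $O(1/(sr^2))$. The resulting range $r\sqrt s\to\infty$ is optimal, since there is no such fraction $x$ with $0<|x|<s^{-1/2}$.

In the normalisation of [PP1], the theorems give the following statement.

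**Corollary 3.** *Uniformly for $\Omega\in\mathscr C$, we have $\mu_s(\Omega)=c_A\operatorname{Leb}(\Omega)\,s^d+O_\kappa(s^{d-\kappa})$ for every $\kappa<285/416$ if $d=2$, and for every $\kappa<1$ if $d=4$. This fails for every $\kappa>1$.*

The number $285/416$ comes only from the total mass $\overline{\mu_s}$. Its evaluation is a lattice point problem for ellipses, on which we prove nothing new.

For the classical Farey fractions of order $n$, Niederreiter [Nie] showed that the discrepancy has order $1/n$, and Dress [Dre] showed that it equals $1/n$. Theorems 1 and 2 are the analogues of Niederreiter's theorem. For $A=K$ and $\mathfrak m=\mathcal O$, the asymptotic of the total mass is due to Grotz [Gro], and equidistribution with an explicit rate to Cosentino [Cos, Th. 4]. Later work treats sectors and congruences [PP2], joint equidistribution [PP3] and gaps [Say]. We know of no earlier determination of the discrepancy in either of our two cases.

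The paper is organised as follows. Section 2 writes $R_s(\Omega)$ as an integral, over all scales, of fluxes through $\partial\Omega$. These are estimated by smoothing and Poisson summation, as in classical lattice point theory [Hla]. This suffices for Theorem 2, which is proved in Section 3. In the complex case all scales contribute comparably. Section 4 shows that each $x\in K$ near $\partial\Omega$ contributes an explicit term, which comes from the hole that the Farey fractions leave around $x$. These terms can add up along a convex curve, but not along a circle.

## 2. Heights, fluxes and Poisson summation

Throughout, $\Omega\in\mathscr C$. We write $\sigma$ for the surface measure on the boundary of a convex set, and $\mathbf n$ for the outer normal. By convexity, $\sigma(B(z,r))\ll r^{d-1}$ for every ball, and $\partial\Omega$ is covered by $O(r^{1-d})$ balls of radius $r\le1$. We denote the $r$-neighbourhood of a set $X$ by $\mathscr N_rX$, and $M$ is an arbitrarily large fixed number.

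### 2.1. Heights and Möbius inversion

See [Vig] for the arithmetic of quaternion orders. There are finitely many ideal classes. An ideal $\mathfrak n$ has covolume $c_0N(\mathfrak n)^{d/2}$, and $N(\mathfrak n)$ generates the additive group spanned by the norms of its elements.

For $x\in A$, let $I_x=\mathcal O+\mathcal Ox$, and call $q(x)=N(I_x)^{-1}$ the *height* of $x$. Expanding $|a+bx|^2$ for $a,b\in\mathcal O$ shows that $q(x)$ is the least positive integer such that
$$
q(x)|x|^2\in\mathbb Z\quad\text{and}\quad 2q(x)\operatorname{Re}(\mathcal Ox)\subset\mathbb Z. \tag{1}
$$
In particular $q(\bar x)=q(x)$. For an ideal $\mathfrak n$ and $t>0$, put
$$
\lambda_t=\lambda_t^{\mathfrak n}=\sum_{(u,v)\in\mathfrak n\times\mathfrak n,\ \ 0<|v|^2\le tN(\mathfrak n)}\Delta_{uv^{-1}} .
$$
This periodic measure depends only on the class of $\mathfrak n$, and vanishes for $t<1$.

**Lemma 4.**

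1. *If $x\ne x'$, then $q(x)q(x')|x-x'|^2\ge1$.*
2. *Let $q\geq1$. The number of points of height at most $q$ is $O(1+(qr)^d)$ in a ball of radius $r$. It is $O(q^{d-1})$ in $\mathscr N_{2/q}\partial\Omega$, and $O(1+qL)$ within distance $2/q$ of a curve of length $L$.*
3. *We have $\lambda_t(\{x\})\ll(t/q(x))^{d/2}$, and $\lambda_t(\{x\})=0$ if $q(x)>t$. The atoms of $\mu_s$ have height at most $s$ and mass $O(1)$.*

**Proof.** The lattice $I_x+I_{x'}$ contains $\mathcal O$ with index at most $(q(x)q(x'))^{d/2}$. It also contains $\mathcal O(x-x')$, which has covolume $c_0|x-x'|^d$. This gives the first claim, and the second follows by packing.

The $v\in A$ with $I_xv\subset\mathfrak n$ form a lattice whose nonzero elements satisfy $|v|^2\ge q(x)N(\mathfrak n)$, with equality when $I_xv=\mathfrak n$. Packing gives the third claim. ∎

Let $\operatorname{mob}(\mathfrak n,\mathfrak m)$ be the Möbius function of the ordered set of ideals. With $n=N(\mathfrak n)/N(\mathfrak m)$, Möbius inversion gives the first of the formulas
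$$
\mu_s=\sum_{\mathfrak n\subset\mathfrak m}\operatorname{mob}(\mathfrak n,\mathfrak m)\,\lambda^{\mathfrak n}_{s/n},\qquad\sum_{\mathfrak n\subset\mathfrak m}|\operatorname{mob}(\mathfrak n,\mathfrak m)|\,n^{-w}<\infty\quad(w>d/2). \tag{2}
$$
If $d=2$, then $\operatorname{mob}(\mathfrak{dm},\mathfrak m)$ is the usual Möbius function $\operatorname{mob}(\mathfrak d)$, and the convergence is clear. If $d=4$, the series is an Euler product. For $p\nmid D_A$, the local ideals correspond to the sublattices of $\mathbb Z_p^2$, and the factor is $1+(p+1)p^{-w}+p^{1-2w}$. For $p\mid D_A$ they form a chain, and the factor is $1+p^{-w}$. This proves the convergence.

We can already give the easy lower bounds. By (1), $\mu_s$ has no atom with $1<|x|^2<1+1/s$ or with $0<\operatorname{Re}x<1/(2s)$. So there are two balls, and also two boxes, with the same mass and with volumes differing by $\gg1/s$. Since $\overline{\mu_s}\sim c_As^d$ by [PP1], for large $s$ we have
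$$
R_s(\mathscr B)\gg s^{d-1},\qquad R_s(\mathscr P)\gg s^{d-1}. \tag{3}
$$

**Proof of Corollary 3, assuming Theorems 1 and 2.** The number of $v\in\mathfrak n$ with $0<|v|^2\le t$ is a constant times $t^{d/2}$, plus $O(t^\vartheta)$. Here we may take $\vartheta=131/416+\varepsilon$ if $d=2$ [Hux], and $\vartheta=1+\varepsilon$ if $d=4$, since the norm form is rational [Lan2].

Each $v$ contributes $c_0^{-1}(|v|^2/N(\mathfrak n))^{d/2}$ to $\overline{\lambda_t}$. By partial summation, $\overline{\lambda_t}$ is a constant times $t^d$, plus $O(t^{d/2+\vartheta})$, for all $t>0$. Then (2) gives $\overline{\mu_s}=c_As^d+O(s^{d/2+\vartheta})$, and the estimate follows. The two balls above exclude $\kappa>1$. ∎

### 2.2. The remainder as a flux

Fix a smooth radial function $\phi\ge0$ with integral $1$, supported in the open unit ball, and let $\Psi(z)=\phi(z)z$. This vector field has integral $0$ and satisfies $|\Psi|\le\phi$. We write $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$ and $\Psi_\rho=\rho^{-d}\Psi(\cdot/\rho)$, so that $\partial_\rho\phi_\rho=-\operatorname{div}\Psi_\rho$.

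**Lemma 5.** *For every locally finite $\mathcal O$-periodic measure $\nu\geq0$ and every $r>0$,*
$$
\nu(\Omega)-\overline\nu\operatorname{Leb}(\Omega)=\int_r^\infty\!\!\int_{\partial\Omega}\langle\nu*\Psi_\rho,\mathbf n\rangle\,d\sigma\,d\rho+O\big(\nu(\mathscr N_r\partial\Omega)\big).
$$

**Proof.** Consider $\rho\mapsto\int_\Omega\nu*\phi_\rho$. Its value at $r$ differs from $\nu(\Omega)$ by at most $\nu(\mathscr N_r\partial\Omega)$. Its limit at infinity is $\overline\nu\operatorname{Leb}(\Omega)$. By the divergence theorem, its derivative is minus the inner integral. ∎

### 2.3. Estimates at a fixed scale

We take $\mathfrak n$ in a fixed set of representatives of the ideal classes. Let $t,\rho>0$ satisfy $y:=t\rho\ge\frac12$, and put
$$Q=\sqrt{tN(\mathfrak n)},\qquad\eta=y^{-3/2}/100.$$
Let $W_0$ be the indicator function of the shell $\Sigma=\{\frac12<|v|^2\le1\}$. Put $W_1=W_0*\phi_\eta$ and $W_2=1_{\mathscr N_{2\eta}\partial\Sigma}*\phi_\eta$. For $z\in F$, define
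$$
f_i(u,v)=W_i(v/Q)\,\Psi_\rho(z-uv^{-1})\quad(i=0,1),\qquad f_2(u,v)=W_2(v/Q)\,\phi_\rho(z-uv^{-1}),
$$
and let $S_i(z)$ be the sum of $f_i$ over $\mathfrak n\times\mathfrak n$. Then
$$
S_0=(\lambda_t-\lambda_{t/2})*\Psi_\rho,\qquad|f_0-f_1|\le f_2. \tag{4}
$$

We take Fourier transforms and dual lattices with respect to the pairing $\operatorname{Re}(ku)$. The dual $\mathfrak n^\vee$ is a right ideal, hence the conjugate of a left one. The substitution $u=(z-\rho w)v$ gives $\widehat{f_i}(k,m)=Q^{2d}J_i(\alpha,\beta)$, where
$$
\alpha=\rho Qk,\qquad\beta=Q(kz+m),\qquad J_i(\alpha,\beta)=\int W_i(v)\,|v|^d\,\widehat\chi(-v\alpha)\,e^{-2\pi\mathrm i\operatorname{Re}(\beta v)}\,dv.
$$
Here $\chi=\Psi$ for $i=0,1$, and $\chi=\phi$ for $i=2$. For $i=1,2$, Poisson's formula reads
$$
S_i(z)=\frac{Q^{2d}}{\operatorname{covol}(\mathfrak n)^2}\sum_{k,m\in\mathfrak n^\vee}J_i(\alpha,\beta). \tag{5}
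$$

If $1+|\alpha|\asymp a$ and $1+|\beta|\asymp b$, then
$$
J_0\ll a^{-M}b^{-\frac{d+1}2},\qquad J_1\ll\frac{a^{-M}b^{-\frac{d+1}2}}{(1+\eta b)^M},\qquad J_2\ll\frac{\eta b\;a^{-M}b^{-\frac{d+1}2}}{(1+\eta b)^M}. \tag{6}
$$
Indeed, the Fourier transforms of a ball and of a sphere are $O(b^{-(d+1)/2})$ and $O(b^{-(d-1)/2})$. So the $\widehat{W_i}(\beta)$ satisfy these bounds without the factor $a^{-M}$. On a fixed annulus containing the supports of the $W_i$, every derivative of $|v|^d\widehat\chi(-v\alpha)$ is $O(a^{-M})$. Hence $J_i(\alpha,\cdot)$ is the convolution of $\widehat{W_i}$ with a function whose Schwartz seminorms are $O(a^{-M})$, and (6) follows.

For $k\ne0$, put $x_{k,m}=-k^{-1}m\in A$, so that $|\beta|=Q|k|\,|z-x_{k,m}|$. Apply Lemma 4 (3) to the conjugate of $\mathfrak n^\vee$. It shows that $q(x_{k,m})\ll|k|^2$, and that a given $x$ equals $x_{k,m}$ for $O((Y/q(x))^{d/2})$ pairs with $|k|^2\le Y$.

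**Lemma 6.**

1. *If $Q<y^{15/16}$, then $S_0\ll t^dy^{-2}$.*
2. *We have $J_1(0,\cdot)=0$. If $Q\ge y^{15/16}$, then $\sum_{m\in\mathfrak n^\vee}|J_2(0,Qm)|\ll y^{-9/8}$.*
3. *Let $a,b,\Lambda\ge1$. Let $P(z)$ count the pairs $(k,m)$ in $\mathfrak n^\vee\times\mathfrak n^\vee$ with $k\ne0$, $|\alpha|\le a$ and $|\beta|\le b$. If $d=2$, require also that $|k|^2\le\Lambda\,q(x_{k,m})$. Then*
$$
\int_{\partial\Omega}P\,d\sigma\ll\begin{cases}(ab/y)\ln(2\Lambda)+(ab/y)^2&\text{if }d=2,\\ (ab/y)^3+(ab/y)^4&\text{if }d=4.\end{cases}
$$

**Proof.** (1) Here $\rho Q\gg y^{1/16}$. Apply Poisson's formula in $u$ alone. Since $\widehat\Psi(0)=0$, each of the $O(Q^d)$ values of $v$ contributes $O(Q^d(\rho Q)^{-M})$.

(2) The first claim follows from $\widehat\Psi(0)=0$. By (6), the term $m=0$ of the sum is $O(\eta)$. The other terms add up to $O(\eta^{(1-d)/2}Q^{-d})$, which is $O(y^{-9/8})$ if $d=2$ and $O(y^{-3/2})$ if $d=4$.

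(3) For $q\geq1$ and $r>0$,
$$\sum_{q(x)\le q}\sigma(B(x,r))\ll(qr)^{d-1}+(qr)^d.$$
Indeed, if $qr\le1$, there are $O(q^{d-1})$ nonzero terms, each $O(r^{d-1})$. If $qr>1$, every point lies in $O((qr)^d)$ of the balls.

Group the pairs according to $Y/2<|k|^2\le Y$ and $q/2<q(x_{k,m})\le q$. Here $Y=2^{-j}(a/\rho Q)^2$ with $j\ge0$, and $q\ll Y$ is a power of $2$. For such pairs, $|z-x_{k,m}|\le r:=(b/Q)\sqrt{2/Y}$. Put $\xi=b\sqrt Y/Q\asymp2^{-j/2}ab/y$. One group contributes
$$
\ll(Y/q)^{d/2}\big((qr)^{d-1}+(qr)^d\big)\ll\xi^{d-1}(q/Y)^{d/2-1}+\xi^d(q/Y)^{d/2}.
$$
Sum over $q$ and then over $j$. All the sums are geometric, except the sum over $q$ of the first term when $d=2$, which has $O(\ln(2\Lambda))$ terms. ∎

## 3. The discrepancy for maximal orders of definite quaternion algebras

**Proof of Theorem 2.** By (3), it suffices to show that $R_s(\Omega)\ll s^3$. We first claim that
$$\int_{\partial\Omega}|S_0|\,d\sigma\ll t^4y^{-9/8}.$$
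By Lemma 6 (1), we may assume that $Q\ge y^{15/16}$. We use $|S_0|\le|S_1|+S_2$ and (5). Lemma 6 (2) handles the terms with $k=0$. By (6) and Lemma 6 (3), with $a,b$ running over the powers of $2$, the other terms contribute
$$
\ll t^4\sum_{a,b\geq1}\frac{a^{-M}b^{-5/2}}{(1+\eta b)^M}\Big(\frac{(ab)^3}{y^3}+\frac{(ab)^4}{y^4}\Big)\ll t^4\big(y^{-3}\eta^{-1/2}+y^{-4}\eta^{-3/2}\big)\ll t^4y^{-7/4}.
$$
This proves the claim.

For $t\ge1$, Lemma 4 gives $\lambda_t(\mathscr N_{1/t}\partial\Omega)\ll\sum_qq^3(t/q)^2\ll t^3$, where $q\le2t$ runs over the powers of $2$. By Lemma 5 with $r=1/t$, the remainder of $\lambda_t-\lambda_{t/2}$ on $\Omega$ is
$$\ll t^3+\int_{1/t}^\infty t^4(t\rho)^{-9/8}d\rho\ll t^3.$$
Summing over $t,t/2,t/4,\dots$ gives $\lambda_t(\Omega)-\overline{\lambda_t}\operatorname{Leb}(\Omega)\ll t^3$. We conclude by (2) with $w=3$. ∎

## 4. The discrepancy for imaginary quadratic number fields

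From now on $A=K$ and $d=2$. The letter $\mathfrak d$ runs over the integral ideals, and $n=N(\mathfrak d)$. There are $O(X)$ such ideals with $n\le X$.

We use two classical results. The first is the Sierpiński–van der Corput bound (see [Hux] for a stronger one): for all ideals $\mathfrak c$ and all $t>0$,
$$
\operatorname{Card}\{v\in\mathfrak c:0<|v|^2\le tN(\mathfrak c)\}=\pi t/c_0+O(t^{1/3}). \tag{7}
$$
The second is the Möbius form of Landau's prime ideal theorem for ideal classes [Lan1]: for every class $\mathcal K$ and $X\ge1$,
$$
\sum_{\mathfrak d\in\mathcal K,\ n\le X}\operatorname{mob}(\mathfrak d)\ll\frac X{\ln^M(3X)},\qquad\sum_{n\le X}\frac{\operatorname{mob}(\mathfrak d)}n\ll\frac1{\ln^M(3X)}. \tag{8}
$$
The last sum is over all classes. Its bound follows from the preceding one by partial summation, since $1/\zeta_K$ vanishes at $1$.

### 4.1. The contributions of the cusps

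For an ideal $\mathfrak c$, let $L_{\mathfrak c}=N(\mathfrak c)^{-1/2}\mathfrak c$. For $x\in K$ and $\zeta\in\mathbb C$, define
$$
g_{\mathfrak c}(\zeta)=\frac1{c_0|\zeta|^4}\sum_{l\in L_{\mathfrak c},\ |l|\le|\zeta|}|l|^2,\qquad G_x(\zeta)=\sum_{\mathfrak d}\frac{\operatorname{mob}(\mathfrak d)}{n^2}\,g_{\mathfrak{dm}I_x}\Big(\frac\zeta{\sqrt n}\Big).
$$
These functions are radial and vanish for $|\zeta|<1$. They depend only on the classes of $\mathfrak c$ and of $I_x$ respectively. The change of variable $\zeta=l/v$ and the estimate (7) give
$$
g_{\mathfrak c}\operatorname{Leb}=\frac1{c_0}\sum_{l\in L_{\mathfrak c}-\{0\}}\int_{|v|\le1}\Delta_{l/v}\,dv,\qquad g_{\mathfrak c}(\zeta)=\frac\pi{2c_0^2}+O\big((1+|\zeta|)^{-4/3}\big). \tag{9}
$$
In particular $G_x$ is bounded, and tends at infinity to $\pi/(2c_0^2\zeta_K(2))=c_A$. It will model the density of $s^{-2}\mu_s$ around $x$ at the scale
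$$r_x=(s\,q(x))^{-1/2}.$$

Let $\omega(r)=(1+r)^{-1}\ln^{-3}(2+r)$.

**Lemma 7.** *We have $G_x*\Psi_\tau\ll(1+\tau)^{-2}$ and $\displaystyle\int_0^\infty|G_x*\Psi_\tau(\zeta)|\,d\tau\ll\omega(|\zeta|)$.*

**Proof.** Put $b=1+|\zeta|/\tau$ and $g=g_{\mathfrak c}$. We claim that
$$
g*\Psi_\tau(\zeta)=\begin{cases}O\big((1+|\zeta|)^{-4/3}\big)&\text{if }\tau\le1,\\ -\frac\pi{c_0}\Psi_\tau(\zeta)+O(\tau^{-4}b^{-3/2})&\text{if }\tau\ge1.\end{cases} \tag{10}
$$
The first line follows from (9), as $\int\Psi=0$.

For the second, add to the first formula of (9) the term $l=0$, which is $\frac\pi{c_0}\Delta_0$. Cut the unit disc into the shells $\varepsilon\Sigma$, where $\varepsilon=2^{-j/2}$ and $j\geq0$. Poisson's formula in $l$ gives
$$
g*\Psi_\tau(\zeta)+\frac\pi{c_0}\Psi_\tau(\zeta)=\frac1{c_0^2}\sum_{k\in L_{\mathfrak c}^\vee-\{0\}}\ \sum_\varepsilon\varepsilon^4J_0(\varepsilon\tau k,\varepsilon k\zeta).
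$$
We have $1+\varepsilon|k\zeta|\ge b\min(1,\varepsilon\tau|k|)$. So by (6) the inner sum is $O((\tau|k|)^{-4}b^{-3/2})$. This proves (10).

Now write
$$G_x*\Psi_\tau(\zeta)=\sum_{\mathfrak d}\operatorname{mob}(\mathfrak d)\,n^{-2}\,\big(g_{\mathfrak{dm}I_x}*\Psi_{\tau/\sqrt n}\big)(\zeta/\sqrt n).$$
If $\tau\le1$, this is $\ll\sum_{\mathfrak d}n^{-4/3}(1+|\zeta|)^{-4/3}\ll(1+|\zeta|)^{-4/3}$.

Let $\tau\ge1$. For $X\le\tau^2$, the terms with $n\le X$ add up to
$$
-\frac\pi{c_0}\Psi_\tau(\zeta)\sum_{n\le X}\frac{\operatorname{mob}(\mathfrak d)}n+O(X\tau^{-4}b^{-3/2}). \tag{11}
$$
A term with $n>\tau^2$ is $O((n\tau b)^{-4/3})$. Taking $X=\tau^2$, we obtain $G_x*\Psi_\tau(\zeta)\ll\tau^{-2}b^{-4/3}$.

For large $\tau$, take instead $X=\tau^2\ln^{-M}\tau$. By (8), the expression (11) is $O(\tau^{-2}\ln^{-M}\tau)$. For fixed $\mathfrak c$ and $\zeta$, the function $n\mapsto n^{-2}g_{\mathfrak c}(\zeta/\sqrt n)$ is nonincreasing and $O(n^{-2})$. By (8) and partial summation in each class, the terms of $G_x$ with $n>X$ therefore add up to $O(X^{-1}\ln^{-2M}X)$, uniformly in $\zeta$. Hence $G_x*\Psi_\tau\ll\tau^{-2}\ln^{-M}(3\tau)$ for all $\tau\geq1$.

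A weighted geometric mean of the two bounds gives $G_x*\Psi_\tau(\zeta)\ll\tau^{-2}b^{-7/6}\ln^{-3}(3\tau)$ for $\tau\ge1$. The lemma follows by integration, splitting the range at $\tau=1$ and $\tau=(1+|\zeta|)^{1/2}$. ∎

Define
$$
V_{x,s}(\zeta)=\int G_x*\Psi_\tau(\zeta)\,d\tau,
$$
where the integral is over the $\tau\ge\sqrt{q(x)/s}$ such that $\tau^2+|\zeta|^2<\tau\sqrt{s/q(x)}$. By symmetry, $V_{x,s}(\zeta)$ is the product of $\zeta$ and a real radial function. Let
$$
\Phi_x(\Omega)=\int_{\partial\Omega^x}\langle V_{x,s},\mathbf n\rangle\,d\sigma,\qquad\text{where }\ \Omega^x=(\Omega-x)/r_x .
$$
Only the points of $\partial\Omega$ within distance $1/(2q(x))$ of $x$ contribute. By Lemma 7 and the bound $\sigma(B(0,r))\ll r$,
$$
\Phi_x(\Omega)\ll\ln^{-2}\Big(2+\frac{\operatorname{dist}(x,\partial\Omega)}{r_x}\Big),\qquad\Phi_x(\Omega)=0\ \text{ if }\ \operatorname{dist}(x,\partial\Omega)\ge\frac1{2q(x)}. \tag{12}
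$$

The following formula is the basis of all the remaining assertions of Theorem 1.

**Proposition 8.** *For $s\geq1$ and $\Omega\in\mathscr C$,*
$$
R_s(\Omega)=s\sum_{x\in K,\ q(x)<s}\frac{\Phi_x(\Omega)}{q(x)}+O(s).
$$

To prove it, we use the Ford balls in the upper halfspace $\mathbb C\times\,]0,\infty[$. Put
$$\delta_x=\delta_x(z,\rho)=q(x)\,(\rho^2+|z-x|^2)/\rho .$$
For $x\ne x'$, the Cauchy–Schwarz inequality and Lemma 4 (1) give $\delta_x\delta_{x'}\ge q(x)q(x')|x-x'|^2\ge1$. So at most one $x$ satisfies $\delta_x<1$. If there is one, we call it *the cusp* of $(z,\rho)$ and put $\delta=\delta_x$. Otherwise we put $\delta=1$. Every $x'\in K$ other than the cusp satisfies $\delta_{x'}\ge1/\delta\geq1$.

Let $\lambda_{t,x}$ be the measure with density $z\mapsto t^2g_{\mathfrak nI_x}\big(\sqrt{tq(x)}\,(z-x)\big)$. Define
$$
E_t=E^{\mathfrak n}_t(z,\rho)=\begin{cases}\big(\lambda_t-\lambda_t(\{x\})\Delta_x-\lambda_{t,x}\big)*\Psi_\rho(z)&\text{if }(z,\rho)\text{ has the cusp }x,\\ \lambda_t*\Psi_\rho(z)&\text{if it has no cusp.}\end{cases}
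$$

**Lemma 9.** *Let $t,\rho>0$ and $y=t\rho$.*

1. *If $y\delta<\frac12$, then $E_t=0$.*
2. *The total variation of $t'\mapsto E_{t'}$ on $]0,t]$ is $O(t^2)$.*
3. *$\int_{\partial\Omega}|E_t|\,d\sigma\ll\rho^{-2}y^{7/8}$.*

**Proof.** (1) An atom $x'$ of $\lambda_t$ in $B(z,\rho)$, other than the cusp, satisfies
$$1/\delta\le\delta_{x'}\le2q(x')\rho\le2y.$$
So there is none when $y\delta<\frac12$. If $x$ is the cusp and $w\in B(z,\rho)$, then $tq(x)|w-x|^2\le2y\delta<1$. So the density of $\lambda_{t,x}$ vanishes at $w$.

(2) The measures $\lambda_t-\lambda_t(\{x\})\Delta_x$ and $\lambda_{t,x}$ (or just $\lambda_t$, if there is no cusp) increase with $t$. It suffices to show that they give mass $O(t^2\rho^2)$ to $B(z,\rho)$. This is clear for $\lambda_{t,x}$. The atoms in question have height at least $1/(2\rho)$, by the inequality just displayed. By Lemma 4, their mass is $\ll\sum_q(q\rho)^2\,t/q\ll t^2\rho^2$, where $q$ runs over the powers of $2$ in $[1/(2\rho),2t]$.

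(3) By (1) and a geometric summation, it suffices to prove, for $y\ge\frac12$, that
$$\int_Z|E_t-E_{t/2}|\,d\sigma\ll t^2y^{-9/8},\qquad Z=\{z\in\partial\Omega:y\delta\ge\tfrac12\}.$$
We use the notation of Subsection 2.3. If $(z,\rho)$ has the cusp $x$, put
$$
S_i'(z)=\frac1{\operatorname{covol}(\mathfrak nI_x^{-1})}\sum_{j\in\mathfrak nI_x}\int_{\mathbb C}f_i(j+xv,v)\,dv=\frac{Q^4}{\operatorname{covol}(\mathfrak n)^2}\sum_{\substack{k,m\in\mathfrak n^\vee\\ kx+m=0}}J_i(\alpha,\beta). \tag{13}
$$
The second equality is Poisson's formula in $j$, since the dual of $\mathfrak nI_x=\mathfrak n+x\mathfrak n$ is $\{k\in\mathfrak n^\vee:kx\in\mathfrak n^\vee\}$. It holds for $i=0,1,2$. If there is no cusp, put $S_i'=0$.

By (9), the terms $j\ne0$ of $S_0'$ add up to $(\lambda_{t,x}-\lambda_{t/2,x})*\Psi_\rho(z)$. The term $j=0$ is $\frac{\pi t}{2c_0q(x)}\Psi_\rho(z-x)$. By (7), applied to $\mathfrak nI_x^{-1}$,
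$$(\lambda_t-\lambda_{t/2})(\{x\})=\frac{\pi t}{2c_0q(x)}+O\big((t/q(x))^{1/3}\big).$$
If $z\in Z$ and $\Psi_\rho(z-x)\ne0$, then $2q(x)\rho\ge\delta\ge1/(2y)$, so $t/q(x)\le4y^2$. Therefore, on $Z$,
$$E_t-E_{t/2}=S_0-S_0'+O(\rho^{-2}y^{2/3})=S_0-S_0'+O(t^2y^{-4/3}).$$

If $Q<y^{15/16}$, then $S_0'\ll t^2(\rho Q)^{-M}\ll t^2y^{-2}$ by (6) and (13). We conclude by Lemma 6 (1).

Assume that $Q\ge y^{15/16}$. By (4),
$$|S_0-S_0'|\le|S_1-S_1'|+S_2+S_2'.$$
Expand the right side by (5) and (13). Lemma 6 (2) handles the terms with $k=0$. For $k\ne0$ and $x'=x_{k,m}$, we have
$$
|\alpha|^2+|\beta|^2=N(\mathfrak n)\,y\,\delta_{x'}\,\frac{|k|^2}{q(x')}. \tag{14}
$$
Group the terms according to $1+|\alpha|\asymp a$ and $1+|\beta|\asymp b$, with $a,b$ powers of $2$. On $Z$ we have $y\delta_{x'}\ge\frac12$. So by (14), Lemma 6 (3) applies with $\Lambda\asymp(ab)^2$.

In $S_1-S_1'$, the pairs for which $x'$ is the cusp cancel. The remaining pairs have $\delta_{x'}\ge1$, hence $ab\gg\sqrt y$ by (14). Their contribution to the integral is
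$$
\ll t^2\sum_{ab\gg\sqrt y}\frac{a^{-M}b^{-3/2}}{(1+\eta b)^M}\Big(\frac{ab}y\ln(2ab)+\frac{(ab)^2}{y^2}\Big)\ll t^2\big(y^{-5/4}\ln(4y)+y^{-2}\eta^{-1/2}\big).
$$
For $S_2+S_2'$, we sum over all $a,b$, with the extra factor $\eta b$ from (6). This gives
$$\ll t^2\big(y^{-1}\eta^{1/2}\ln(4y)+y^{-2}\eta^{-1/2}\big).$$
Since $\eta\asymp y^{-3/2}$, both contributions are $O(t^2y^{-9/8})$. ∎

**Proof of Proposition 8.** Let $\rho\ge1/s$, $T=s\rho$ and
$$\mathcal E=\sum_{\mathfrak d}\operatorname{mob}(\mathfrak d)\,E^{\mathfrak{dm}}_{s/n}.$$
We bound $\mathcal E$ by Axer's method [Axe]. Put $Y=\ln^{16}(3T)$.

- The terms with $n>2T$ vanish, by Lemma 9 (1).
- The terms with $n\le T/Y$ contribute $O(\rho^{-2}TY^{-1/8})$ to $\int|\mathcal E|\,d\sigma$, by Lemma 9 (3).
- For a fixed class, the function $n\mapsto E_{s/n}$ has supremum and variation $O(\rho^{-2}Y^2)$ on $[T/Y,2T]$, by Lemma 9 (1) and (2). By (8) and partial summation, the remaining terms add up to $O(\rho^{-2}Y^2T\ln^{-34}(3T))$.

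Thus $\int_{\partial\Omega}|\mathcal E|\,d\sigma\ll s\rho^{-1}\ln^{-2}(3s\rho)$. The integral of this over $\rho\ge1/s$ is $O(s)$.

By (2), $\mu_s*\Psi_\rho(z)=\mathcal E$ if $(z,\rho)$ has no cusp. If it has the cusp $x$, then
$$
\mu_s*\Psi_\rho(z)=\mathcal E+\mu_s(\{x\})\,\Psi_\rho(z-x)+s^2\,G_x*\Psi_\tau(\zeta),\qquad\zeta=\frac{z-x}{r_x},\quad\tau=\frac\rho{r_x}.
$$
Insert this in Lemma 5 with $r=1/s$. The error term there is $O(s)$ by Lemma 4. The middle term above is $O(\rho^{-2})$, so it also contributes $O(s)$.

The conditions $\rho\ge1/s$ and $\delta_x<1$ force $q(x)<s$. In the variables $(\zeta,\tau)$, they are the conditions in the definition of $V_{x,s}$. As $s^2r_x^2=s/q(x)$, the last term contributes $s\,\Phi_x(\Omega)/q(x)$. ∎

By (12) and Lemma 4 (2), each dyadic range of heights contributes $O(1)$ to the sum in Proposition 8. Hence
$$
R_s(\mathscr C)\ll s\ln s. \tag{15}
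$$

### 4.2. Rational points near a circle

In this subsection, lines count as circles of infinite radius, and an arc may be a whole circle. We write $|\Gamma|$ for the length of an arc $\Gamma$.

The next result removes the logarithm from (15). Its proof combines a determinant argument, in the style of the simplex lemma of Diophantine approximation, with an elementary form of the linearisation technique of Dani and Margulis [DM].

**Proposition 10.** *Let $\Gamma$ be an arc of length at most $10$ of a circle $C$, and let $\theta>0$. Let $X$ be the set of $x\in K$ such that*
$$\operatorname{dist}(x,\Gamma)\le\frac1{2q(x)},\qquad\theta<\sqrt{q(x)}\,\operatorname{dist}(x,C)\le2\theta.$$
*Then $\sum_{x\in X}1/q(x)\ll1$, uniformly in $C$, $\Gamma$ and $\theta$.*

**Proof.** For $x\in X$, let $x^*$ be a nearest point of $C$. Fix $z_0\in\Gamma$ and, keeping $X$ unchanged, replace $\Gamma$ by $C\cap\overline B(z_0,11)$. This arc has bounded length and contains all the $x^*$.

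For $q$ a power of $2$, let $X_q=\{x\in X:q/2<q(x)\le q\}$ and $\epsilon_q=\theta\sqrt q$. For $x\in X_q$,
$$
\epsilon_q/q<|x-x^*|\le\min(3\epsilon_q,1)/q. \tag{16}
$$
We must bound $\sum_q\operatorname{Card}(X_q)/q$. By Lemma 4, $\operatorname{Card}X_q\ll1+q|\Gamma|$, and $X_q$ is empty if $\epsilon_q\ge1$.

Let $\epsilon_*>0$ be a small constant depending only on $K$. Call $q$ *admissible* if $\epsilon_q\le\epsilon_*$ and $q\operatorname{diam}\Gamma\ge4$. There are finitely many admissible $q$, and the other values contribute $O(1)$ in total. For admissible $q$, the points $x^*$ with $x\in X_q$ are $\frac1{2q}$-separated.

*Step 1: rational circles.* Fix an admissible $q$, and put $\epsilon=\epsilon_q$ and $H=\epsilon^{-1/10}$. Cut $\Gamma$ into $O(1+q/H)$ arcs of length at most $H/q$. Call $x\in X_q$ *good* if there are three distinct points $x_1=x,x_2,x_3$ of $X_q$ whose projections lie in the same arc. All but $O(1+q/H)$ points of $X_q$ are good.

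For a good $x$, let $C_x$ be the circle through $x_1,x_2,x_3$, with centre $c$ and radius $\varrho\ge\frac1{2q}$. Put $f_x(z)=(|z-c|^2-\varrho^2)/(2\varrho)$, or let $f_x$ be the signed distance to $C_x$ if $C_x$ is a line. Then
$$
\operatorname{dist}(z,C_x)\le2|f_x(z)|,\qquad\text{and}\quad|f_x(z)|\le2\operatorname{dist}(z,C_x)\ \text{ if }\operatorname{dist}(z,C_x)\le2\varrho. \tag{17}
$$
Let $w(z)=(|z|^2,\operatorname{Re}z,\operatorname{Im}z,1)$. The formula for the circumradius of a triangle gives
$$
|\det(w(x_1),w(x_2),w(x_3),w(z))|=|x_1-x_2|\,|x_2-x_3|\,|x_3-x_1|\,|f_x(z)|.
$$
By (1), the vectors $q(x')w(x')$, for $x'\in K$, lie in a fixed lattice of $\mathbb R^4$. Since $|x_i-x_j|\le2H/q$, it follows that
$$
q(x')\,|f_x(x')|\gg H^{-3}=\epsilon^{3/10}\qquad\text{for all }x'\in K-C_x. \tag{18}
$$

By (16) and (17), $|f_x(x_i^*)|\le6\epsilon/q$. Let $U_x$ be the component of $x^*$ in $\{z\in\Gamma:|f_x(z)|\le\epsilon^{1/2}/q\}$. Suppose that $x'\in X_q$ and $x'^*\in U_x$. Then $\operatorname{dist}(x',C_x)\le3\epsilon^{1/2}/q$, so $q(x')|f_x(x')|\le6\epsilon^{1/2}$. As $\epsilon_*$ is small, (18) forces $x'\in C_x$. Hence
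$$
|f_x(x'^*)|\le6\epsilon/q\qquad\text{if }x'\in X_q\text{ and }x'^*\in U_x. \tag{19}
$$
Call $q$ *exceptional* if $U_x=\Gamma$ for some good $x\in X_q$.

*Step 2: the nonexceptional $q$.* For $z\in C$ and distinct $z_1,z_2,z_3\in C$,
$$
|f_x(z)|\le\sum_i|f_x(z_i)|\prod_{j\ne i}\frac{|z-z_j|}{|z_i-z_j|}. \tag{20}
$$
This is Lagrange interpolation. Indeed, if $C$ has centre $c'$, then $(z-c')f_x(z)$ agrees on $C$ with a complex polynomial of degree at most $2$. If $C$ is a line, $f_x$ itself does.

Let $q$ be nonexceptional and $x$ good. Then $U_x$ contains a point $z$ with $|f_x(z)|=\epsilon^{1/2}/q$. Taking $z_i=x_i^*$ in (20) gives $\epsilon^{1/2}\ll\epsilon\,(q|U_x|+H)^2$, so $q|U_x|\gg\epsilon^{-1/4}$.

Let $P$ be the number of $x'\in X_q$ with $x'^*\in U_x$. If $P\ge3$, three of these projections are at mutual distances $\gg P/q$. Then (19) and (20) give $\epsilon^{1/2}\ll\epsilon\,(q|U_x|/P)^2$. So in all cases
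$$P\ll\epsilon^{1/4}q\,|U_x|.$$
A minimal subfamily of the arcs $U_x$ with the same union covers each point at most twice. Therefore $\operatorname{Card}X_q\ll1+\epsilon_q^{1/10}q$. The admissible $\epsilon_q$ form a geometric progression bounded by $1$, so the nonexceptional $q$ contribute $O(1)$.

*Step 3: the exceptional $q$.* If there are any, let $q_0$ be the largest. Let $C'=C_x$ for a good $x\in X_{q_0}$ with $U_x=\Gamma$. Every point of $\Gamma$ is within $2\epsilon_{q_0}^{1/2}/q_0$ of $C'$.

Let $q\le q_0$ be admissible. Since $\operatorname{diam}\Gamma\ge4/q$, the diameter of $C'$ is at least $2/q$. Every $x'\in X_q$ is within $3\epsilon_{q_0}^{1/2}/q$ of $C'$. So $q(x')|f_x(x')|\le6\epsilon_{q_0}^{1/2}$ by (17), and (18) gives $x'\in C'$. Thus $X_q$ is contained in
$$
Z_q=\{z\in C'\cap\overline B(z_0,12):\theta/\sqrt q<\operatorname{dist}(z,C)\le3\theta/\sqrt q\}.
$$
This set is a union of $O(1)$ arcs of $C'$, so $\operatorname{Card}X_q\ll1+q|Z_q|$. Each point lies in at most four of the sets $Z_q$, so $\sum_q|Z_q|\ll1$. Hence the admissible $q\le q_0$ contribute $O(1)$. ∎

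**Proof of Theorem 1 (1).** The lower bounds are given by (3). Let $\Gamma\subset\partial\Omega$ be an arc of a circle $C$ of radius $\varrho$. Its length is at most $3\pi<10$. By Proposition 8, it suffices to show that $\Gamma$ contributes $O(1)$ to $\sum_x\Phi_x(\Omega)/q(x)$.

Let $z\in\Gamma$ with $|z-x|\le1/(2q(x))$, and let $x^*$ be a point of $C$ nearest to $x$. We have $|\langle z-x^*,\mathbf n(z)\rangle|=|z-x^*|^2/(2\varrho)$ and $|z-x^*|\le2|z-x|$. Therefore
$$
\frac{|\langle z-x,\mathbf n(z)\rangle|}{|z-x|}\le\frac{\operatorname{dist}(x,C)}{|z-x|}+\min\Big(1,\frac1{q(x)\varrho}\Big).
$$
Put $h_x=\operatorname{dist}(x,C)/r_x$. The vector $V_{x,s}(\zeta)$ is parallel to $\zeta$, and is $O(\omega(|\zeta|))$ by Lemma 7. So the contribution of $\Gamma$ to $\Phi_x(\Omega)$ is
$$
\ll\sum_{j\ge0}h_x\,\omega(2^jh_x)+\min\Big(1,\frac1{q(x)\varrho}\Big),
$$
and it vanishes unless $\operatorname{dist}(x,\Gamma)\le1/(2q(x))$.

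By Lemma 4 (2) and $|\Gamma|\le2\pi\varrho$, the second term contributes
$$\ll\sum_q\frac{1+q|\Gamma|}q\min\Big(1,\frac1{q\varrho}\Big)\ll\sum_q\frac1q\ll1,$$
where $q$ runs over the powers of $2$.

The first term is zero if $h_x=0$. It is $O((1+|i|)^{-3})$ if $2^i<h_x\le2^{i+1}$ with $i\in\mathbb Z$. Apply Proposition 10 with $\theta=2^i/\sqrt s$ and sum over $i$. ∎

### 4.3. Convex domains with large discrepancy

By Lemma 7, the vector field $V_x=\int_0^\infty G_x*\Psi_\tau\,d\tau$ is continuous and $O(\omega(|\zeta|))$. Moreover $V_{x,s}-V_x\to0$ locally uniformly as $s/q(x)\to\infty$. Let
$$\Theta_x(t)=\int_{\mathbb R}\operatorname{Re}V_x(t+\mathrm i\xi)\,d\xi$$
be the flux of $V_x$ through the line $\operatorname{Re}\zeta=t$. It depends on $x$ only through the class of $I_x$.

**Lemma 11.** *We have $\Theta_x(0)=0$, and there is $t_x\in\mathbb R$, depending only on the class of $I_x$, with $\Theta_x(t_x)>0$.*

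**Proof.** Write $V_x(\zeta)=h(\zeta)\zeta$ with $h$ real and radial. Then $\Theta_x$ is odd, and $\Theta_x(t)=t\int h(t+\mathrm i\xi)\,d\xi$ for $t\neq0$. Since $\int_0^\infty\omega<\infty$, the function $h$ is integrable on $\mathbb C$.

Suppose that $\Theta_x$ vanishes identically. Then the radial function $\widehat h$ vanishes on the real axis, hence everywhere, so $V_x=0$. But $\operatorname{div}\Psi_\tau=-\partial_\tau\phi_\tau$ gives $\operatorname{div}V_x=G_x-c_A$ as distributions. This equals $-c_A\ne0$ on the open unit disc, a contradiction. Being odd and not identically zero, $\Theta_x$ takes a positive value. ∎

**Proof of Theorem 1 (2).** The upper bound is (15). Fix $\ell\ge2$, and put
$$H=s^{1/(8\ell)},\qquad X=\{x\in K:|x|=1,\ q(x)\le H\}.$$
The set $X$ is $1/H$-separated, so $\operatorname{Card}X\ll H$. If $b$ is a primitive vector of the lattice $\mathcal O$, then $b/\bar b$ has modulus $1$ and height at most $|b|^2$, and it determines $b$ up to sign. Primitive vectors have positive density, so
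$$
\sum_{x\in X}\frac1{q(x)}\gg\ln H\gg_\ell\ln s. \tag{21}
$$

Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $D$ be the closed unit disc. Let $\Omega_s$ be the domain bounded by the polar curve
$$
r=1+p(\vartheta),\qquad p(\vartheta)=\sum_{x\in X}t_x\,r_x\,\chi\big(H^2(\vartheta-\arg x)\big),
$$
where differences of angles are taken in $]-\pi,\pi]$. For large $s$ the summands have disjoint supports, and $\|p\|_{C^\ell}\ll_\ell s^{-1/2}H^{2\ell}=s^{-1/4}$. So $\Omega_s\in\mathscr C$ for large $s$, and $\Omega_s\to D$ in the $C^\ell$ topology.

We compare the sums of Proposition 8 for $\Omega_s$ and for $D$, in three ranges.

*The points $x\in X$.* Rotate the rescaled plane by $\bar x$. On any fixed compact set, the boundaries of $\Omega_s^x$ and $D^x$ are, for large $s$, circular arcs. They converge to the lines $\operatorname{Re}\zeta=t_x$ and $\operatorname{Re}\zeta=0$, with outer normal tending to $1$. By Lemma 7, the flux outside $B(0,L)$ is $O(\ln^{-2}L)$. Also $s/q(x)\ge s/H\to\infty$. Hence, uniformly in $x\in X$,
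$$\Phi_x(\Omega_s)-\Phi_x(D)=\Theta_x(t_x)+o(1).$$
There are finitely many ideal classes, so by (21) these points contribute $\gg_\ell\ln s$.

*The points $x\notin X$ with $q(x)\le H$.* By (1), $\big||x|^2-1\big|\ge1/H$. So $x$ is at distance $\gg1/H$ from both boundaries, while $r_x\le s^{-1/2}$. By (12) and Lemma 4 (2), these points contribute $O(1/\ln s)$.

*The points with $H<q(x)<s$.* The two boundaries differ only along $O(H)$ arcs of length $O(H^{-2})$. By Lemma 4 (2), only $O(H+q/H)$ points with $q/2<q(x)\le q$ can have $\Phi_x(\Omega_s)\ne\Phi_x(D)$. By (12), this range contributes $\ll\sum_q(H/q+1/H)\ll1$, where $q$ runs over the powers of $2$ between $H$ and $2s$.

Proposition 8 now gives $R_s(\Omega_s)-R_s(D)\gg_\ell s\ln s$ for large $s$. Since $R_s(D)=O(s)$ by Theorem 1 (1), the proof is complete. ∎
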